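\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Sharp Threshold of Spontaneous Vortex Nucleation for Bose-Einstein Condensates at Critical Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional repulsive Bose-Einstein condensates in a harmonic trap rotating at its critical velocity. In this regime the Gross-Pitaevskii equation has a vortex-free stationary state in the shape of an infinite strip. For every interaction strength $a>0$, we prove that its dynamics has a sharp threshold in the anisotropy of the trap. On one side the strip is orbitally stable. On the other side, arbitrarily small vortex-free perturbations create rows of vortices in a fixed region within a logarithmic time, without any dissipation. The isotropic trap lies on the second side for every $a>0$, and there we determine the growth rate up to universal constants, from the lowest Landau level regime to the Thomas-Fermi regime. We also construct exact solutions in which the vortices arrive from infinity, and find their law of motion.
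\end{abstract}

\section{Introduction}

A Bose-Einstein condensate (BEC) responds to rotation by forming quantized vortices. In two dimensions, a BEC in a trap $V$ rotating at the velocity $\Omega$ obeys the Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
i\partial_tu=-\Delta u+Vu+i\Omega(x\partial_y-y\partial_x)u+a|u|^2u,\qquad (x,y)\in\R^2,
\end{equation}
where $a>0$ corresponds to repulsion. The critical velocity $\Omega^*(V)$ is the supremum of those $\Omega$ for which $V-\frac{\Omega^2}4(x^2+y^2)$ tends to $+\infty$ at infinity.

For $\Omega<\Omega^*$, the presence or absence of vortices in \emph{ground states} has been studied in depth, see for instance \cite{AJR,GLP,GLY,IM}, and \cite{ABL,ABN,DS} for the limit $\Omega\nearrow\Omega^*$. The case $\Omega=\Omega^*$ was treated by Guo, Luo and Peng, whose results include the following one. Here $a^*$ is the mass of the positive $H^1(\R^2)$ solution of $-\Delta w+w=w^3$.

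\medskip
\noindent{\bf Theorem A} (\cite{GLP}). {\em For $V=x^2+y^2$ and $\Omega=\Omega^*=2$, ground states of unit mass exist exactly when $-a^*<a\le0$.}
\medskip

A repulsive BEC at critical rotation therefore has no ground state to settle in, and its behavior is a question of dynamics. Experiments in this regime produce a long vortex-free strip, called the Landau gauge condensate \cite{Fl}. Mukherjee et al.\ \cite{Mu} observed that the strip breaks up spontaneously and fills with vortices. They computed the linear instability explicitly in the lowest Landau level (LLL) approximation, following Sinha and Shlyapnikov \cite{SS}, and studied it in the hydrodynamic approximation and numerically. The hydrodynamic limit is an instability of rotating shallow water which goes back to \cite{GKS}. In \cite{SS} it was also found that anisotropy stabilizes the strip in the LLL.

Behind this lies a basic question: \emph{when does a vortex-free rotating state create vortices by itself?} Since \eqref{GP} conserves energy, the existence of states of lower energy does not answer it. Vortex nucleation has been investigated formally and numerically, either through dynamical instabilities \cite{SC} or by adding dissipation \cite{CKK}. On the rigorous side, rectangular vortex lattices are linearly unstable for the LLL equation \cite{GST}, and there are specially designed three-dimensional GP solutions in which vortices are created \cite{EP}. We know of no proof that small perturbations of a stationary vortex-free rotating state nucleate vortices. The purpose of this paper is to give one, and to identify the exact threshold, for all harmonic traps at critical rotation and all $a>0$. We work with the full equation \eqref{GP}.

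\subsection{Main results}

After a rotation and a dilation, every harmonic trap takes the form
\begin{equation}\label{V}
V_\Omega=\Big(4-\frac34\Omega^2\Big)x^2+\frac14\Omega^2y^2,\qquad 0<\Omega\le2,
\end{equation}
and $\Omega^*(V_\Omega)=\Omega$. We consider \eqref{GP} with $V=V_\Omega$, so that the rotation is always critical and $\Omega$ measures the anisotropy. The value $\Omega=2$ gives the isotropic trap of Theorem A.

Let $f>0$ be the unique positive minimizer of $\int_\R(f'^2+4x^2f^2+\frac a2f^4)$ under the constraint $\int_\R f^2=1$. It is even and satisfies
\begin{equation}\label{f}
-f''+4x^2f+af^3=\mu f,\qquad \nu:=\mu-2>0.
\end{equation}
The substitution $u=e^{-i\mu t-i\Omega xy/2}\psi$ turns \eqref{GP} into
\begin{equation}\label{eq}
i\partial_t\psi=(H-\mu)\psi+a|\psi|^2\psi,\qquad H:=-\Delta+2i\Omega x\partial_y+4x^2 .
\end{equation}
The {\bf strip} is the stationary solution $\psi=f(x)$. It has no zeros, and its mass per unit length has been absorbed into $a$.

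We take perturbations which are periodic along the strip, and so we work on the cylinders $\cC_k=\R\times(\R/\frac{2\pi}k\mathbb Z)$, $k>0$. Let $Y$ be the domain of $H$ in $L^2(\cC_k)$ with the graph norm, and put $\|\psi\|_\Sigma=\|\psi\|_{H^1}+\|x\psi\|_{L^2}$. Solutions are understood in $Y$, where \eqref{eq} is locally well-posed (see Section 2). If $\psi(x,\cdot)$ does not vanish, we write $\deg(\psi,x)$ for its winding number. Then $\deg(\psi,x)-\deg(\psi,-x)$ is the total degree of the vortices between the circles at $-x$ and $x$.

\begin{thm}\label{thm1}
For every $a>0$ there exists $\Omega_c=\Omega_c(a)\in(0,2)$ with the following properties.
\begin{enumerate}
\item[\rm(i).] If $0<\Omega<\Omega_c$, then on every $\cC_k$ the strip is orbitally stable in $\|\cdot\|_\Sigma$, up to a constant phase. Moreover, let $I$ be a compact interval of positive length. If $\|\psi(0)-f\|_\Sigma$ is small enough, then at each time there is $x\in I$ with $\deg(\psi(t),x)=0$.

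\item[\rm(ii).] If $\Omega_c<\Omega\le2$, then there exist $k>0$, $C>0$ and a compact interval $I\subset(0,\infty)$ of positive length such that the following holds. For every small $\delta>0$ there are a compactly supported $\eta$ on $\cC_k$ with
$\|\eta\|_{L^\infty}+\|f\eta\|_Y\le\delta$ and a time $0<T\le C\log(1/\delta)$, such that the solution with the zero-free initial datum $f(1+\eta)$ satisfies
\[
\deg(\psi(T),x)=-\deg(\psi(T),-x)\ge1\qquad\hbox{for all }x\in I .
\]

\item[\rm(iii).] We have $4(1-\nu)\le\Omega_c^2\le C\mu^{-1/2}$ with a universal constant $C$. In particular, $\Omega_c\to2$ as $a\searrow0$ and $\Omega_c\to0$ as $a\nearrow\infty$.
\end{enumerate}
\end{thm}

The number $\Omega_c$ is the largest $\Omega$ for which the second variation of the energy at $f$ is nonnegative on all cylinders. Theorem \ref{thm1} thus says that, at critical rotation, Landau's energetic criterion is the exact criterion for vortex nucleation under the conservative flow. It has the following immediate consequence.

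\begin{cor}
In the isotropic trap, the strip nucleates vortices in the sense of Theorem \ref{thm1} (ii) for every $a>0$. In any anisotropic trap, it is stable for all small $a>0$ and nucleates vortices for all large $a$.
\end{cor}

Our second result shows where the vortices come from. Given $k>0$, set
\begin{equation}\label{theta}
\theta=\frac{\Omega k}2,\qquad b=\frac{k^2-\theta^2}4\ge0 .
\end{equation}

\begin{thm}\label{thm2}
Let $a>0$ and $\Omega_c<\Omega\le2$. There exist $0\le k_0<k_1$ such that, for all but countably many $k\in(k_0,k_1)$, there are $\sigma>0$ and a solution $\psi_*$ of \eqref{eq} on $(-\infty,t_*]\times\cC_k$ with the following properties.
\begin{enumerate}
\item[\rm(i).] $\psi_*(t,-x,-y)=\psi_*(t,x,y)$ and $\|\psi_*(t)-f\|_Y\le Ce^{\sigma t}$.
\item[\rm(ii).] There is an entire function $\Phi$ of order zero, with $\Phi(0)=1$ and $\Phi'(0)\ne0$, such that
\begin{equation}\label{profile}
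\frac{\psi_*(t,x,y)}{f(x)}-\Phi(\zeta)\to0\ \hbox{ as }t\to-\infty,\qquad
\zeta:=e^{\sigma t+\theta x+iky}\,x^{-b+i\sigma/4},
\end{equation}
uniformly on $\{x\ge1,\ K^{-1}\le|\zeta|\le K\}$ for every $K>1$. If $\Omega<2$, then $\Phi$ is affine.
\end{enumerate}
\end{thm}

By Hadamard's theorem $\Phi$ has a zero. Each zero yields two rows of vortices, of positive total degree, at $|x|=\sigma|t|/\theta+O(\log|t|)$. They approach the condensate from infinity with the speed $2\sigma/(\Omega k)$.

Finally, we determine the rate of the instability in the isotropic trap. Let $\Gamma(a)$ be the supremum, over all $k>0$, of the real parts of the eigenvalues of the linearization of \eqref{eq} at $f$ on $\cC_k$.

\begin{thm}\label{thm3}
Let $\Omega=2$. There is a universal constant $c>0$ such that, for all $a>0$ and all $0<k\le\frac1{20\sqrt\mu}$, the linearization on $\cC_k$ has a real eigenvalue $\sigma\ge c\nu k^2$. Moreover,
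\[
c\min\{1,\nu\}\le\Gamma(a)\le2\min\{1,\nu\}\qquad\hbox{for all }a>0 .
\]
\end{thm}

This proves, up to universal constants, the crossover measured in \cite{Mu}: the rate is set by the interaction energy at low density and by the cyclotron frequency at high density.

We point out what is not proved. The interval $I$ in Theorem \ref{thm1} (ii) does not depend on $\delta$, but it may lie where the density is small. We do not follow the vortices into the center of the strip, nor do we describe the long-lived droplet array seen in \cite{Mu}. The nonlinear dynamics at $\Omega=\Omega_c$ is also left open.

The proofs rest on three observations. First, the linearized problem splits into two operators $\cL_k$ and $\cN_k$, and a Perron-Frobenius argument shows that $\cL_k$ loses positivity strictly before $\cN_k$ does. Energetic instability therefore forces a real growing mode. As in \cite{RT}, the mode is found near a marginal wave number. Second, although $f$ is not explicit, the linearized system has sub- and supersolutions which are explicit in terms of $f$. They give $\Omega_c<2$ and estimates uniform in $a$.

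Third, we must detect zeros where $f$ is far smaller than the error of any finite expansion. We expand in powers of $e^{\sigma t}$, as in \cite{Gr}, but we sum the whole series, using barriers which move outwards with the order. In the tail the quotient $\psi_*/f$ becomes holomorphic and grows too slowly to be free of zeros. The idea of finding vortices from the growth of an entire function comes from the LLL theory \cite{ABN}.

This paper is organized as follows. In Section 2 we analyze $f$ and the linearized operators, and prove Theorem \ref{thm1} (i) and (iii). In Section 3 we construct the growing modes and prove Theorem \ref{thm3}. Section 4 contains the proofs of Theorem \ref{thm2} and Theorem \ref{thm1} (ii).

\section{Existence of the threshold $\Omega_c$}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the $L^2$ product and norm. On the Fourier mode $e^{imky}$, the operator $H$ acts as $-\partial_x^2+4(x-\frac{m\theta}2)^2+4bm^2$. Hence the norm of $Y$ is equivalent to the sum of the $L^2$ norms of $(4-\Omega^2)x^2\psi$ and of all derivatives of order at most two formed with $\partial_x$ and $\partial_y-i\Omega x$. By the diamagnetic and Sobolev inequalities, $Y$ embeds into the bounded continuous functions, and these first derivatives lie in $L^4$. Thus $\psi\mapsto|\psi|^2\psi$ is Lipschitz on bounded subsets of $Y$. Since $e^{-itH}$ is isometric on $Y$, equation \eqref{eq} is locally well-posed there, and it conserves mass and energy.

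We start with the properties of $f$. Define the smooth even functions
\[
q=-\frac{f'}{xf},\qquad d=\mu-af^2-q,
\]
and the operators $L_-=-\partial_x^2+4x^2-\mu+af^2$ and $L_+=L_-+2af^2$. By \eqref{f},
\begin{equation}\label{basic}
L_-f=0,\qquad L_+f'=-8xf,\qquad f''-\frac{f'}x=(4x^2-d)f .
\end{equation}
Since $f>0$, we have $L_-\ge0$ and $L_+>0$.

\begin{lem}\label{lem-f}
For every $a>0$ the following hold on $(0,\infty)$.
\begin{enumerate}
\item $q$ is nondecreasing, $0<q(0)\le q<2$, and $q\ge2-\frac\nu{2x^2}$. Moreover, $f\ge f(0)e^{-x^2}$ and $af(0)^2\le2\nu$.
\item $\frac\nu2\min\{1,x^2/\mu\}\le d\le4\nu x^2$.
\item $\int_\R x^2f^2\ge\frac\mu{20}$, \ $\int_\R qf^2\le\frac{10}\mu$, and $\int_\R x^2qf^2d\ge\frac{3\nu}{10}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} 1. By rearrangement and uniqueness, $f'\le0$ on $(0,\infty)$. As $L_+(-f')=8xf>0$, the strong maximum principle and Hopf's lemma give $q>0$ on $[0,\infty)$. Integrating the derivative of $(f'+2xf)e^{-x^2}$, we find
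\[
x(2-q)f\,e^{-x^2}=\int_x^\infty(\nu-af^2)f\,e^{-s^2}\,ds .
\]
The integral vanishes at $x=0$ and $\nu-af^2$ is strictly increasing, so the integral is positive for $x>0$. It is also at most $\nu f(x)e^{-x^2}/(2x)$. This gives $0<2-q\le\nu/(2x^2)$, and hence $f(0)e^{-x^2}\le f\le f(0)$. Inserting these bounds into the identity at $x=0$ yields $af(0)^2\le2\nu$.

Direct calculations from \eqref{f} give
\begin{gather}
xq'=d-x^2(4-q^2),\qquad (xd)'=x^2(2aqf^2+4-q^2),\label{qd}\\
(x^2f^2q')'=2x^2f^2(aqf^2+q^2-4).\label{qq}
\end{gather}
The function $x^2f^2q'$ vanishes at $0$ and at $\infty$. Suppose it is negative on a maximal interval. On this interval the last bracket in \eqref{qq} is strictly decreasing, and it vanishes at a minimum point of $x^2f^2q'$. So $x^2f^2q'$ increases from the value $0$ to its negative minimum, which is absurd. Thus $q'\ge0$.

2. By \eqref{qd} we have $d(0)=0$, so $2-q\le2-q(0)=af(0)^2-\nu\le\nu$. Therefore $(xd)'\le12\nu x^2$, which is the upper bound.

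At a point where $d\le\nu/2$ we have $af^2=\nu+2-q-d\ge\nu/2$. Distinguishing $q\le1$ from $q\ge1$, we get $(xd)'\ge x^2\min\{3,\nu\}\ge2\nu x^2/\mu$ there. Suppose $d(x)<\nu/2$. Let $s<x$ be the last point where $d=\nu/2$, with $s=0$ if there is none. Then
\[
x\,d(x)\ge\frac{\nu s}2+\frac{2\nu}{3\mu}(x^3-s^3)\ge\frac{\nu s}2+(x-s)\frac{\nu x^2}{2\mu},
\]
which gives the lower bound.

3. Put $E_1=\int f'^2$, $E_2=4\int x^2f^2$ and $E_3=a\int f^4$. Then $\mu=E_1+E_2+E_3$, and the virial identity reads $E_2=E_1+E_3/4$. Hence $\mu\le5E_2$, which is the first inequality. Since $\int x^2qf^2=-\int xff'=\frac12$ and $q$ is nondecreasing in $|x|$, the second follows from Chebyshev's integral inequality. Finally,
\[
\int x^2qf^2d=\frac\mu2-\frac{E_3}4-E_1=\frac38E_3 .
\]
As $E_1=\int x^2q^2f^2\le1$, we have $\mu=2E_1+\frac54E_3\le2+\frac54E_3$, that is, $E_3\ge\frac45\nu$. \qed

\medskip
Let $\cR w(x)=w(-x)$. For $k\in\R$ define
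\[
\cA_k=-\partial_x^2+4x^2-2\Omega kx+k^2-\mu+2af^2,\qquad
\cL_k=\cA_k-af^2\cR,\qquad\cN_k=\cA_k+af^2\cR .
\]
These operators are self-adjoint on $\{w\in H^2(\R):x^2w\in L^2\}$ and have compact resolvent. Conjugation by $\cR$ changes $k$ into $-k$. The function $e^{\sigma t}\big(w(x)e^{iky}+w(-x)e^{-iky}\big)$, with $\sigma\in\R$ and $k>0$, solves the linearization of \eqref{eq} if and only if $\cT_{k,\sigma}w=0$. Here, for $w=w_1+iw_2$,
\begin{equation}\label{T}
\cT_{k,\sigma}w:=(\cA_k-i\sigma)w+af^2\cR\bar w=(\cN_kw_1+\sigma w_2)+i(\cL_kw_2-\sigma w_1).
\end{equation}

\begin{lem}\label{lem-PF}
The lowest eigenvalue $\ell(k)$ of $\cL_k$ is simple and has a positive eigenfunction. The lowest eigenvalue of $\cN_k$ is strictly larger than $\ell(k)$. Moreover, $\ell(0)=0$.
\end{lem}

\noindent{\bf Proof.} For real $w$, the number $\la|w|,\cL_k|w|\ra$ exceeds neither $\la w,\cL_kw\ra$ nor $\la w,\cN_kw\ra$. Let $w$ be a real eigenfunction of $\cL_k$ or $\cN_k$ with eigenvalue at most $\ell(k)$. Then $|w|$ is a first eigenfunction of $\cL_k$, so $(\cA_k-\ell(k))|w|\ge0$, and $|w|>0$ by the strong maximum principle. Thus $w$ has one sign. For $\cL_k$ this gives simplicity. For $\cN_k$ it gives $\la w,\cN_kw\ra>\la w,\cL_kw\ra\ge\ell(k)\|w\|^2$, a contradiction. Finally, $\cL_0f=0$ and $f>0$. \qed

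\medskip
For real $\alpha,\beta$, put
\[
B(\alpha,\beta)=\la\alpha,(L_++k^2)\alpha\ra+\la\beta,(L_-+k^2)\beta\ra-4\Omega k\la x\alpha,\beta\ra .
\]
With $w=\alpha+\beta$, this equals $\la w,\cL_kw\ra$ if $\alpha$ is odd and $\beta$ is even. It equals $\la w,\cN_kw\ra$ if $\alpha$ is even and $\beta$ is odd.

\begin{lem}\label{lem-ex}
Let $k,\Omega>0$, let $h=\cosh kx$ or $h=\sinh kx$, and set
\[
\alpha=\frac{qfh'}{\Omega k},\qquad\beta=fh,\qquad
r=\frac{2f}{\Omega k}\Big[(4-\Omega^2)k^2xh-\frac d{x^2}(k^2xh-h')\Big].
\]
Then $B(\alpha,\beta)=\int r\alpha$, and for all $g_1,g_2\in C_c^\infty(\R)$,
\begin{equation}\label{rep}
B(\alpha g_1,\beta g_2)=\int\Big(\alpha^2g_1'^2+\beta^2g_2'^2+2\Omega kx\alpha\beta(g_1-g_2)^2+r\alpha g_1^2\Big).
\end{equation}
\end{lem}

\noindent{\bf Proof.} Both formulas follow by integration by parts from
\[
(L_-+k^2)\beta=2\Omega kx\alpha,\qquad(L_++k^2)\alpha=2\Omega kx\beta+r .
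\]
The first equation holds because $h''=k^2h$ gives $(L_-+k^2)\beta=-2f'h'$. For the second, write $\alpha=-f's$ with $s=h'/(\Omega kx)$. Then $s''-k^2s=-2s'/x$, and \eqref{basic} gives
\[
(L_++k^2)\alpha=8xfs+2s'(f''-f'/x)=8xf(xs)'-2fs'd .
\]
It remains to insert $(xs)'=kh/\Omega$ and $s'=(k^2xh-h')/(\Omega kx^2)$. \qed

\medskip
For either choice of $h$, one of $\alpha,\beta$ is even and positive, while the other is odd and has only a simple zero at $0$. Hence every smooth compactly supported pair with the same parities has the form $(\alpha g_1,\beta g_2)$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1} (i) and (iii).} Since $\cL_k$ is affine in $\Omega$, the set
\begin{equation}\label{Oc}
\{\Omega\ge0:\ \cL_k\ge0\hbox{ for all }k\in\R\}
\end{equation}
is a closed interval. It contains all small $\Omega\ge0$, because $L_+\ge cx^2$ for some $c>0$ and $4\Omega|kx\alpha\beta|\le k^2\beta^2+4\Omega^2x^2\alpha^2$.

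Next take $\Omega=2$ and $h=\cosh kx$ in Lemma \ref{lem-ex}, so that
\begin{equation}\label{vk}
v_k:=\alpha+\beta=\tfrac12qf\sinh kx+f\cosh kx .
\end{equation}
Since $\sinh s\,(s\cosh s-\sinh s)\ge s^4/3$, Lemma \ref{lem-f} gives, for every $k>0$,
\begin{equation}\label{neg}
\la v_k,\cL_kv_k\ra=-\int\frac{qf^2d}{2x^2}\sinh kx\,(kx\cosh kx-\sinh kx)\le-\frac{\nu k^4}{20}.
\end{equation}
The set \eqref{Oc} is therefore $[0,\Omega_c]$ with $0<\Omega_c<2$. This defines $\Omega_c$.

(i). The conserved functional $S(\psi)=\la\psi,(H-\mu)\psi\ra+\frac a2\int_{\cC_k}|\psi|^4$ satisfies
\[
S(f+\xi)-S(f)=Q_\Omega(\xi)+O(\|\xi\|_\Sigma^3)\quad\hbox{as }\|\xi\|_\Sigma\to0,
\]
where $Q_\Omega(\xi)=\la\xi,(H-\mu+2af^2)\xi\ra+a\,\mathrm{Re}\int_{\cC_k} f^2\xi^2$. Writing $\xi=\sum_m\hat\xi_me^{imky}$ and $w_m^\pm=\frac12(\hat\xi_m\pm\overline{\cR\hat\xi_{-m}})$, we have
\[
Q_\Omega(\xi)=\frac{2\pi}k\sum_m\Big(\la w_m^+,\cN_{mk}w_m^+\ra+\la w_m^-,\cL_{mk}w_m^-\ra\Big).
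\]
So $Q_{\Omega_c}\ge0$ by Lemma \ref{lem-PF}, and $Q_\Omega\ge(1-\Omega/\Omega_c)Q_0$ for $\Omega<\Omega_c$. With $\xi=\xi_1+i\xi_2$,
\begin{equation}\label{Q0}
Q_0(\xi)=\la\xi_1,(L_+-\partial_y^2)\xi_1\ra+\la\xi_2,(L_--\partial_y^2)\xi_2\ra .
\end{equation}
Both operators have compact resolvent, and the kernel of $Q_0$ is spanned by $if$. Hence $Q_0(\xi)\ge c\|\xi\|_\Sigma^2$ if $\la\xi_2,f\ra=0$, a condition which can be arranged by a constant phase. Near the orbit $\{e^{i\gamma}f\}$, the quantity $S(\psi)-S(f)$ is thus comparable to the squared $\Sigma$-distance from it. Conservation of $S$ and continuity in time give orbital stability.

If $\|\psi-e^{i\gamma}f\|_\Sigma$ is small, then by Fubini's theorem there is $x\in I$ for which $\psi(x,\cdot)$ is close in $H^1$, hence uniformly, to the nonzero constant $e^{i\gamma}f(x)$. Its degree is then zero.

(iii). Suppose $\Omega^2\le4(1-\nu)$ and take $h=\cosh kx$. Lemma \ref{lem-f} (2) gives $r\alpha\ge0$, so $\cL_k\ge0$ by \eqref{rep}. This is the lower bound.

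For the upper bound we may assume $\mu\ge80$. Let $j$ be the largest even integer with $20j^2\le\mu$. Take $k=1$, $g=x^j$, $\alpha=-\frac\Omega4f'g$ and $\beta=fg$. Put $m_0=\int f^2g^2$, so that $-\int xff'g^2=(j+\frac12)m_0$. By \eqref{basic},
\[
B(\alpha,\beta)=m_0+\int f^2g'^2-\frac{\Omega^2}2\Big(j+\frac12\Big)m_0+\frac{\Omega^2}{16}\int f'^2(g^2+g'^2).
\]
Chebyshev's inequality and Lemma \ref{lem-f} (3) give $\int f^2g'^2\le20j^2m_0/\mu\le m_0$. From $f'^2\le-2xff'$ we then get $\int f'^2(g^2+g'^2)\le(2j+1)m_0+(2j-1)m_0$. Hence $B(\alpha,\beta)\le(2-\Omega^2j/4)m_0$, and so $\Omega_c^2\le8/j\le C\mu^{-1/2}$.

Finally, $E_1+E_2\ge2$, while a Gaussian test function gives $E_1+E_2+E_3/2\le2+Ca$. Thus $\nu\le Ca$. Since $E_2\le\mu$, at least half of the mass lies in $|x|\le\sqrt\mu$, so $\mu\ge E_3\ge ca\mu^{-1/2}$. The two limits follow. \qed

\section{Linear instability for $\Omega>\Omega_c$}

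The nonlinear construction needs a growing mode which has no resonant harmonics and whose tail is as large as possible. We first make the second requirement precise.

For $s\in\R$ and $E\in\mathbb C$, Weber's equation $-\phi''+4(x-s)^2\phi=E\phi$ has solutions
\[
D_\pm(x)=(1+o(1))\,x^{\mp E/4-1/2}e^{\pm(x-s)^2}\qquad\hbox{as }x\to+\infty,
\]
with Wronskian $4$, and the asymptotics are uniform for bounded $(s,E)$, see \cite{Ol}. Suppose that $\phi$ is bounded and $|-\phi''+4(x-s)^2\phi-E\phi|\le Ke^{-3x^2/2}$ for $x\ge1$. Variation of constants, with both integrals taken from $x$ to $\infty$, gives
\begin{equation}\label{weber}
\phi=c\,D_-+O(Ke^{-4x^2/3})\qquad\hbox{as }x\to+\infty,
\end{equation}
uniformly for bounded $(s,E)$. We call $c$ the \emph{tail coefficient} of $\phi$. Since $f^2=O(e^{-3x^2/2})$ by Lemma \ref{lem-f}, this applies to every $w\in\ker\cT_{k,\sigma}$, with $s=\theta/2$ and $E=\mu+i\sigma-4b$.

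\begin{prop}\label{prop}
Let $\Omega_c<\Omega\le2$. There exist $0\le k_0<k_1$ such that, for all but countably many $k\in(k_0,k_1)$, there are $\sigma>0$ and $w$ satisfying:
\begin{enumerate}
\item $\cT_{k,\sigma}w=0$, and the tail coefficient of $w$ is nonzero;
\item $\cT_{mk,n\sigma}$ is invertible for all integers $n\ge2$ and $|m|\le n$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} {\em Step 1. An analytic branch.} Let $k_0=\inf\{k>0:\ell(k)<0\}$. Then $\ell\ge0$ on $[0,k_0]$ and $\ell(k_0)=0$. By Lemma \ref{lem-PF}, $\cN_k>0$ for $k$ in an open interval $J\supset[0,k_0]$. For such $k$, consider
\begin{equation}\label{gen}
\cL_kv=\lambda\cN_k^{-1}v .
\end{equation}
Since $\cL_k-\cN_k$ is bounded, $\cL_k+C\cN_k^{-1}>0$ for large $C$. So \eqref{gen} is the eigenvalue problem for the compact operator $(\cL_k+C\cN_k^{-1})^{-1}\cN_k^{-1}$, which is analytic in $k$ and self-adjoint in the form domain for an equivalent scalar product. Its eigenvalues are real and discrete, and the lowest one is
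\begin{equation}\label{lam}
\lambda(k)=\min_{v\ne0}\frac{\la v,\cL_kv\ra}{\la v,\cN_k^{-1}v\ra}.
\end{equation}
It has the sign of $\ell(k)$.

We claim that $\lambda(k)$ is simple for $k\in[0,k_0]$. If $\lambda(k)=0$, this is Lemma \ref{lem-PF}. If $\lambda(k)=\omega^2$ with $\omega>0$, then $k>0$, and the form
\[
\la v,\cL_kv\ra+\la z,\cN_kz\ra-2\omega\la v,z\ra
\]
is nonnegative, with kernel isomorphic to the eigenspace. In terms of the even and odd parts of $v$ and $z$ on $(0,\infty)$, it is a system of four scalar Schr\"odinger operators. The couplings $-2\Omega kx$ and $-\omega$ are negative and connect all four components. Taking absolute values and using the strong maximum principle, as in Lemma \ref{lem-PF}, we see that all components of a nonzero element of the kernel have the same strict sign. This proves the claim.

After shrinking $J$, the eigenvalue $\lambda(k)$ and a normalized real eigenfunction $v(k)$ are analytic on $J$. We have $\lambda(0)=\lambda(k_0)=0$, and $\lambda$ takes negative values arbitrarily close to the right of $k_0$. Hence $\lambda<0$ on some interval $(k_0,k_1)$. There we set
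\begin{equation}\label{mode}
\sigma=\sqrt{-\lambda(k)},\qquad w=-\sigma\cN_k^{-1}v(k)+iv(k),
\end{equation}
and $\cT_{k,\sigma}w=0$ by \eqref{T}.

{\em Step 2. The tail coefficient.} As $k\searrow k_0$, we have $w\to iv_0$ uniformly, where $\cL_{k_0}v_0=0$ and we may assume $v_0>0$. If the tail coefficient vanished along a sequence $k\searrow k_0$, then \eqref{weber} would give $v_0=O(e^{-4x^2/3})$. On the other hand, $\cA_{k_0}v_0=af^2\cR v_0>0$, while $\cA_{k_0}e^{-5x^2/4}<0$ for large $x$. The comparison principle gives $v_0\ge ce^{-5x^2/4}$ for large $x$, a contradiction. So (1) holds after decreasing $k_1$.

{\em Step 3. Absence of resonances.} Define
\[
\cM(k,\lambda)(v,z)=(\cL_kv-\lambda z,\ \cN_kz-v).
\]
This is an entire family of Fredholm operators of index zero. By \eqref{T}, for $\sigma>0$ the operator $\cT_{k,\sigma}$ is invertible if and only if $\cM(k,-\sigma^2)$ is. Fix $n\ge2$ and, by symmetry, $0\le m\le n$. By the analytic Fredholm theorem, $\cM(mk,n^2\lambda(k))$ is either invertible outside a discrete subset of $J$, or nowhere invertible on $J$. It suffices to exclude the second case.

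In that case, $n^2\lambda(k)$ is an eigenvalue of \eqref{gen} at the wave number $mk$ for all small $k$. It tends to $0$, which is a simple isolated eigenvalue at $k=0$. Hence $\lambda(mk)=n^2\lambda(k)$ near $0$. Comparing Taylor coefficients and recalling $\lambda\not\equiv0$, we find $m\ge2$ and $\lambda(k)=-ck^j$ on $J$, where $m^j=n^2$. Here $c>0$, because $\lambda<0$ on $(k_0,k_1)$. By the analytic Fredholm theorem again, $\cM(k,-ck^j)$ is not invertible for any $k>0$. So $\cT_{k,\sigma}$ has a kernel for arbitrarily large $\sigma$. But the imaginary part of $\la w,\cT_{k,\sigma}w\ra=0$ gives $\sigma\le af(0)^2$, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.} Let $\Omega=2$, $R=\sqrt\mu\ge\sqrt2$ and $0<k\le\frac1{20R}$. All constants in this proof are universal.

{\em Step 1. Coercivity of $\cN_k$.} Apply Lemma \ref{lem-ex} with $h=\sinh kx$. Then $\alpha=\frac12qf\cosh kx$, $\beta=f\sinh kx$, and
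\[
\frac r\alpha=\frac{2d}{qx^2}(1-kx\tanh kx)\ge\frac{2d}{qx^2}-2k^2\frac dq .
\]
Write $z\in C_c^\infty(\R)$ as $z=\phi+\beta g_2$, where $\phi=\alpha g_1$ and $g_1,g_2$ are even. Set
\[
G=\int\alpha^2g_1'^2,\qquad P=\int\frac d{qx^2}\phi^2,\qquad Z=\int qf^2\sinh^2kx\,(g_1-g_2)^2 .
\]
By \eqref{rep},
\begin{equation}\label{N1}
\la z,\cN_kz\ra\ge G+2Z+2P-2k^2\int\frac dq\phi^2 .
\end{equation}
The part $|x|\le2R$ of the last term is at most $8k^2R^2P\le P/50$.

For $x\ge R$, Lemma \ref{lem-f} gives $q\ge\frac32$ and $\frac\nu2\le d\le\nu+2-q\le\frac54\nu$. Thus $d/q\le\nu$, and $q'/q\le\nu/x\le x$ by \eqref{qd}. It follows that $-\alpha'/\alpha\ge\frac32x-x-k\ge R/4$. For compactly supported $\gamma$ vanishing on $[-R,R]$, integration by parts then gives
\[
\frac R4\int\alpha^2\gamma^2\le\int\alpha^2|\gamma\gamma'|,\qquad\hbox{so that}\qquad\int\alpha^2\gamma^2\le\frac{16}{R^2}\int\alpha^2\gamma'^2 .
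\]
Take $\gamma=\chi g_1$, where $\chi$ rises linearly from $0$ to $1$ on $R\le|x|\le2R$. On that set $d/(qx^2)\ge\nu/(16R^2)$. Therefore
\[
\int_{|x|\ge2R}\frac dq\phi^2\le\frac{32}{R^2}(\nu G+16P)\le32G+256P .
\]
Since $2k^2\le1/400$, we conclude from \eqref{N1} that
\begin{equation}\label{N2}
\la z,\cN_kz\ra\ge P+Z .
\end{equation}
This extends to the form domain by density and Fatou's lemma. As $P=Z=0$ forces $z=0$, we have $\cN_k>0$.

{\em Step 2. The lower bound.} For $v_k$ as in \eqref{vk},
\[
\la v_k,z\ra=\int f\Big(\cosh kx+\frac{\sinh^2kx}{\cosh kx}\Big)\phi+\frac12\int qf^2\sinh^2kx\,(g_2-g_1).
\]
By the Cauchy-Schwarz inequality and Lemma \ref{lem-f} (2),
\[
\la v_k,z\ra^2\le\frac C\nu(P+Z)\int\max\{\mu,x^2\}\,qf^2\cosh^2\frac xR .
\]
We claim that the last integral is bounded. The part $|x|\le R$ is bounded by Lemma \ref{lem-f} (3). The rest is at most
\[
\int x^2qf^2\cosh^2\frac xR=\frac12\int f^2\Big(x\cosh^2\frac xR\Big)'\le\frac12\int f^2e^{4|x|/R}.
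\]
This is bounded because $f(R)^2\le\frac1{2R}$ and $-2f'/f\ge3R\ge6/R$ for $x\ge R$.

Now \eqref{N2} gives $\la v_k,\cN_k^{-1}v_k\ra\le C/\nu$. Formulas \eqref{lam} and \eqref{mode} are valid whenever $\cN_k>0$. Together with \eqref{neg} they yield a real eigenvalue $\sigma\ge c\nu k^2$. The choice $k=\frac1{20R}$ gives $\Gamma(a)\ge c\nu/\mu\ge c\min\{1,\nu\}$.

{\em Step 3. The upper bound.} For $\xi=\xi_1+i\xi_2$ the linearized equation reads
\[
(\partial_t-4x\partial_y)\xi_1=(L_--\partial_y^2)\xi_2,\qquad(\partial_t-4x\partial_y)\xi_2=-(L_+-\partial_y^2)\xi_1 .
\]
It suffices to consider eigenmodes with a single pair of Fourier frequencies. First, $\frac d{dt}\|\xi\|^2=-4a\int f^2\xi_1\xi_2\le4\nu\|\xi\|^2$, so $\Gamma\le2\nu$. Second, with $Q_0$ as in \eqref{Q0},
\[
\frac d{dt}Q_0(\xi)=8\sum_{j=1}^2\int\partial_x\xi_j\,\partial_y\xi_j=8\sum_{j=1}^2\int(\partial_x\xi_j+xq\xi_j)\,\partial_y\xi_j\le4Q_0(\xi),
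\]
because $L_+\ge L_-=(\partial_x+xq)^*(\partial_x+xq)$. The kernel of $Q_0$ consists of stationary solutions, so $\Gamma\le2$. \qed

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm1} (ii)}

Fix $a>0$, $\Omega\in(\Omega_c,2]$, and $k,\sigma,w$ as in Proposition \ref{prop}. Constants may depend on these data, but not on $n$, $m$ or $t$. We look for a solution of the form
\begin{equation}\label{series}
\psi_*=\sum_{n\ge0}\sum_{|m|\le n}\psi_{n,m}(x)e^{n\sigma t+imky},\qquad\psi_{n,-m}=\cR\psi_{n,m},
\end{equation}
with $\psi_{0,0}=f$, $\psi_{1,1}=w$ and $\psi_{1,0}=0$. For $n\ge2$, equation \eqref{eq} becomes
\begin{equation}\label{rec}
\cT_{mk,n\sigma}\psi_{n,m}=-a\sum\psi_{n_1,m_1}\overline{\psi_{n_2,m_2}}\,\psi_{n_3,m_3},
\end{equation}
where the sum runs over $n_1+n_2+n_3=n$ with all $n_j<n$, and $m_1-m_2+m_3=m$. By Proposition \ref{prop} this determines $\psi_{n,m}$ uniquely, and uniqueness gives the symmetry required in \eqref{series}.

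We now construct the barriers. With $\theta,b$ from \eqref{theta}, set
\[
M=2\nu\theta+b,\qquad\Theta(x)=x^{-b}e^{\theta x-M/x},\qquad\tau=\frac{\Theta'}\Theta=\theta-\frac bx+\frac M{x^2}.
\]
Fix $x_0\ge\max\{\sqrt{2\mu},b/\theta\}$ so large that $\tau>0$, $M/x^2\le\theta/8$ and $\Theta\ge e^{7\theta x/8}$ for $x\ge x_0$. For $n\ge0$ put $x_n=x_0+\frac34n\theta$, and define the even function
\[
W_n(x)=1\ \hbox{ for }|x|\le x_n,\qquad W_n(x)=\frac{(f\Theta^n)(|x|)}{(f\Theta^n)(x_n)}\ \hbox{ for }|x|\ge x_n .
\]
Let $\cD_m=\cA_{mk}-af^2=L_-+m^2k^2-4m\theta x$.

\begin{lem}\label{lem-W}
For all $n\ge0$ and $|m|\le n$ the following hold.
\begin{enumerate}
\item $W_n$ is nonincreasing in $|x|$, $W_n\le W_{n+1}\le1$, and $W_n\le e^{-(x^2-x_n^2)/8}$ for $|x|\ge x_n$.
\item $\cD_m(2W_n-W_n^2)\ge W_n^2$ on $(x_n,\infty)$.
\item If $n\ge1$ and $x\ge x_0$, then $W_n(x)\le C^n(f\Theta^n)(x)\,e^{-n\theta\min\{x,x_n\}/8}$.
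\end{enumerate}
\end{lem}

\noindent{\bf Proof.} 1. For $x\ge x_n$ we have $n\theta\le\frac43x$ and $\tau\le\frac98\theta$. By Lemma \ref{lem-f},
\[
-\frac{W_n'}{W_n}=xq-n\tau\ge2x-\frac\nu{2x}-\frac32x\ge\frac x4 .
\]
Moreover, $xq-n\tau$ decreases and $x_n$ increases with $n$. This gives (1).

2. On $(x_n,\infty)$,
\[
\frac{\cD_mW_n}{W_n}=2nxq\tau-n\tau'-n^2\tau^2+m^2\theta^2+4bm^2-4m\theta x .
\]
We use the bounds
\[
2xq\tau\ge4\theta x-4b+\frac{4M-2\nu\theta}x,\qquad\tau'\le\frac bx,\qquad n^2\tau^2\le n^2\theta^2+\frac{3nM}x .
\]
The terms of order $n/x$ cancel by the choice of $M$. Since $m^2\ge m$, we obtain
\[
\frac{\cD_mW_n}{W_n}\ge4b(m^2-n)+(n-m)\theta\big(4x-(n+m)\theta\big)\ge4(n-m)(\theta x_0-b)\ge0 .
\]
The potential $U$ of $\cD_m$ satisfies $U\ge4(x-\frac{m\theta}2)^2-\mu\ge1$ there. Hence
\[
\cD_m(2W_n-W_n^2)=2(1-W_n)\cD_mW_n+UW_n^2+2W_n'^2\ge W_n^2 .
\]

3. For $x_0\le s\le x_n$ we have $s^2\le x_0x_n+\frac34n\theta s$. Therefore
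\[
(f\Theta^n)(s)\ge f(0)e^{-s^2+7n\theta s/8}\ge C^{-n}e^{n\theta s/8}.
\]
Apply this with $s=\min\{x,x_n\}$, noting that $W_n(x)=(f\Theta^n)(x)/(f\Theta^n)(s)$. \qed

\begin{lem}\label{lem-b}
There is $C>0$ such that, for all $n\ge1$ and $|m|\le n$,
\[
|\psi_{n,m}|\le C^nW_n,\qquad|\psi_{n,m}'|+|\psi_{n,m}''|\le C^n(1+x^2)W_n .
\]
\end{lem}

\noindent{\bf Proof.} We first claim that, for $n\ge2$ and $|m|\le n$,
\begin{equation}\label{inv}
|\cT_{mk,n\sigma}\phi|\le W_n^3\quad\Longrightarrow\quad|\phi|\le C_1W_n,
\end{equation}
with $C_1$ independent of $n$ and $m$. Put $F=\cT_{mk,n\sigma}\phi$, so that $\|F\|^2\le Cn$ by Lemma \ref{lem-W} (1). If $n\sigma\ge2af(0)^2$, the imaginary part of $\la\phi,F\ra$ gives $\|\phi\|\le C\|F\|/n$. For the finitely many remaining pairs $(n,m)$, the same bound follows from Proposition \ref{prop}. Since $4x^2-2\Omega mkx+m^2k^2\ge0$, the real part gives $\|\phi'\|^2\le C\|\phi\|^2+\|F\|\|\phi\|\le C$. Thus $\|\phi\|_{L^\infty}\le C$.

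As $f\le CW_0\le CW_n$, Kato's inequality yields
\[
\cD_m|\phi|\le|F|+af^2\|\phi\|_{L^\infty}\le CW_n^2\qquad\hbox{on }(x_n,\infty).
\]
By Lemma \ref{lem-W} (2) and the comparison principle, $|\phi|\le C(2W_n-W_n^2)$ there. The half-line $x<-x_n$ is treated in the same way, with $-m$ in place of $m$. This proves \eqref{inv}. The same comparison gives $|w|\le CW_1$.

Let $A_n=\sum_m\sup|\psi_{n,m}|/W_n$. Since $W_{n_j}\le W_n$, we get from \eqref{rec} and \eqref{inv} that $A_n\le aC_1\sum A_{n_1}A_{n_2}A_{n_3}$, with the same range of $n_j$. So for $n\ge1$ the numbers $A_n$ are dominated by the Taylor coefficients of the solution of
\[
X(s)=A_1s+aC_1\big(3A_0X(s)^2+X(s)^3\big),\qquad X(0)=0,
\]
which is analytic near $0$ by the implicit function theorem. Hence $A_n\le C^n$. The bound on $\psi_{n,m}''$ follows from the equation. The bound on $\psi_{n,m}'(x)$ follows by interpolation on the unit interval which starts at $x$ and points away from the origin. \qed

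\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.} By Lemmas \ref{lem-W} (1) and \ref{lem-b}, the series \eqref{series} and its time derivative converge absolutely in $Y$ for $t\le t_*$, if $t_*$ is sufficiently negative. Its sum solves \eqref{eq} and satisfies (i).

Each $\psi_{n,m}$ is $O(e^{-3x^2/4})$. Hence \eqref{weber} applies to it, with $s=m\theta/2$ and $E=\mu+in\sigma-4bm^2$. The tail coefficient of $f$ is nonzero, because $f\ge f(0)e^{-x^2}$. Therefore
\begin{equation}\label{cnm}
\frac{\psi_{n,m}(x)}{f(x)}=\big(c_{n,m}+o(1)\big)\,e^{m\theta x}\,x^{in\sigma/4-bm^2}\qquad\hbox{as }x\to+\infty,
\end{equation}
where $c_{0,0}=1$, and $c_{1,1}\ne0$ by Proposition \ref{prop}.

On the set $\{x\ge1,\ K^{-1}\le|\zeta|\le K\}$ we have $x\to\infty$ uniformly as $t\to-\infty$. By \eqref{cnm}, the $(n,m)$ term of $\psi_*/f$ tends to zero there if $m<n$. If $m=n$, it equals $(c_{n,n}+o(1))\zeta^nx^{-b(n^2-n)}$. Moreover, Lemmas \ref{lem-W} (3) and \ref{lem-b} give
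\begin{equation}\label{dom}
\sum_{|m|\le n}e^{n\sigma t}\frac{|\psi_{n,m}(x)|}{f(x)}\le\Big(C|\zeta|\,e^{-\theta\min\{x,x_n\}/8}\Big)^n,\qquad n\ge1,\ x\ge x_0 .
\end{equation}
The right-hand side is at most $2^{-n}$ once $n$ and $x$ exceed a constant depending on $K$. We may therefore pass to the limit term by term. This gives \eqref{profile} with
\[
\Phi(\zeta)=1+c_{1,1}\zeta\ \hbox{ if }b>0,\qquad\Phi(\zeta)=\sum_{n\ge0}c_{n,n}\zeta^n\ \hbox{ if }b=0 .
\]
Note that $b=0$ exactly when $\Omega=2$. In that case, letting $x\to\infty$ in \eqref{dom} with $|\zeta|=1$ gives $|c_{n,n}|\le C^ne^{-3\theta^2n^2/32}$. So $\Phi$ is entire of order zero. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1} (ii).} By Hadamard's theorem, the nonconstant entire function $\Phi$ of order zero has a zero $\zeta_0\ne0$. Choose $|\zeta_0|<r_1<r_2$ such that $\Phi$ does not vanish for $r_1\le|\zeta|\le r_2$. As $y$ runs through one period, $\zeta$ runs once counterclockwise around a circle centered at $0$. By \eqref{profile} and the argument principle, we can fix a time $t_1\le t_*$ and a compact interval $I\subset(0,\infty)$ of positive length such that
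\begin{equation}\label{deg}
\psi_*(t_1,x,\cdot)\hbox{ has no zeros and }\deg(\psi_*(t_1),x)\ge1\qquad\hbox{for all }x\in I .
\end{equation}

It remains to remove the distant vortices from the initial datum. For $t_0\ll t_1$ put $X_0=\sigma|t_0|/(2\theta)$. Let $0\le\chi(x)\le1$ be a smooth even cut-off, equal to $1$ for $|x|\le X_0$ and to $0$ for $|x|\ge X_0+1$, with derivatives bounded independently of $t_0$. Set
\[
\eta=\chi\Big(\frac{\psi_*(t_0)}f-1\Big).
\]
Lemma \ref{lem-W} (3) gives $W_n\le C^nfe^{n\theta|x|}$ on $\R$ for $n\ge1$. Together with Theorem \ref{thm2} (i), this shows that
\begin{equation}\label{small}
\|\eta\|_{L^\infty}+\|f\eta\|_Y\le Ce^{\sigma t_0/2}.
\end{equation}

Now let $|x|\ge X_0$. If $n\le|x|/(2\theta)$, then $x_n\le|x|/2$ for large $|t_0|$, and so $W_n(x)\le e^{-3x^2/32}$. The sum of $(Ce^{\sigma t_0})^n$ over the remaining $n$ is at most $Ce^{-c|t_0||x|}$. Hence Lemma \ref{lem-b} gives
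\[
\|\psi_*(t_0)-f(1+\eta)\|_Y=\|(1-\chi)(\psi_*(t_0)-f)\|_Y\le Ce^{-ct_0^2}.
\]

Let $\psi$ be the solution with $\psi(0)=f(1+\eta)$, and put $T=t_1-t_0$. The solution $\psi_*$ is bounded in $Y$ on $(-\infty,t_1]$, and the nonlinearity is Lipschitz on bounded subsets of $Y$. Duhamel's formula, Gronwall's inequality and a continuity argument show that, for large $|t_0|$, the solution $\psi$ exists on $[0,T]$ and
\[
\|\psi(T)-\psi_*(t_1)\|_Y\le Ce^{C|t_0|-ct_0^2}\to0\qquad\hbox{as }t_0\to-\infty .
\]
Since $Y\subset L^\infty$, property \eqref{deg} passes to $\psi(T)$. By uniqueness $\psi(T,-x,-y)=\psi(T,x,y)$, so $\deg(\psi(T),-x)=-\deg(\psi(T),x)$. Finally, choose $t_0$ so that the right-hand side of \eqref{small} equals $\delta$. Then $T\le C\log(1/\delta)$, and the proof of Theorem \ref{thm1} is complete. \qed

\end{document}
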